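\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\m}{\mathfrak m}
\newcommand{\tf}{\mathfrak t}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\RC}{\mathrm C}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
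\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thmd}{Theorem}[section]
\newtheorem{prpd}[thmd]{Proposition}
\newtheorem{lemd}[thmd]{Lemma}
\newtheorem{cord}[thmd]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thmd]{Definition}
\newtheorem{exampled}[thmd]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth cohomological induction]{Smooth cohomological induction: failure of closed range and a converse to Wong's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/L$ be an elliptic orbit of a semisimple Lie group. Wong proved that its Dolbeault cohomology is Hausdorff when the coefficient representation of $L$ is a maximal globalization. We show that this fails for Casselman--Wallach coefficients, and we express the obstruction through Levi forms on the wave front set. The failure occurs for every noncompact linear simple group not locally isomorphic to $\mathrm{SL}_2(\R)$, $\mathrm{SL}_2(\C)$ or $\mathrm{SL}_3(\R)$. For complex simple groups and for $\mathrm{SL}_{2r+1}(\R)$ we prove the converse of Wong's theorem in the good range: among all smooth Fr\'echet globalizations of an irreducible module, only the maximal one has Hausdorff cohomology. For these groups, the maximal Hausdorff quotient of the cohomology is always the maximal globalization of Zuckerman's module.
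\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

Cohomological induction has an algebraic form, due to Zuckerman, and an analytic form, given by Dolbeault cohomology. This article is about the way in which the analytic form depends on the topology of the inducing representation.

\subsection{The motivation}
Chen, Sun and Wang introduced formal manifolds in \cite{CSW1} as the first step towards a smooth relative (co)homology theory for Lie pairs $(\q,L)$ with $L$ noncompact; see also \cite{CSW2,CSW3}. The application that they put forward is a smooth cohomological induction which extends the work of Wong and keeps track of topologies. For such a functor to produce representations, its differentials must have closed range.

The closed range problem for Dolbeault cohomology goes back to a conjecture of Vogan \cite{Vo1}. Wong solved it for finite-dimensional coefficients \cite{Wo1}, and then for maximal globalizations \cite{Wo2}. Bratten treated the dual setting of compact supports and minimal globalizations \cite{Br1}. The representations that occur in the theory of automorphic forms, however, are Casselman--Wallach representations. Several related results are positive: nilradical (co)homology is Hausdorff for smooth representations of compact groups \cite{JSY}, and Xiao and Yu have given a proof of Casselman's comparison conjecture \cite{XY}. As far as we know, the closed range problem for Casselman--Wallach coefficients has remained open.

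We show that the answer is negative. For complex groups we show more: Wong's hypothesis on the coefficients is necessary, and the topology of the coefficients leaves no trace in the Hausdorff quotient of the cohomology.

\subsection{Smooth cohomological induction}
Let $G$ be a connected linear semisimple Lie group, with Cartan involution $\theta$ and maximal compact subgroup $K$. Write $\g=\kk\oplus\p$ for the complexified Cartan decomposition. A subscript $0$ indicates a real form. Fix a nonzero $x\in i\kk_0$. Let $L$ be its centralizer in $G$, and let $\uf$ be the sum of the positive eigenspaces of $\ad x$. Put
\[
\q:=\lf\oplus\uf,\qquad K_L:=K\cap L,\qquad n:=\dim\uf,\qquad s:=\dim(\uf\cap\kk).
\]
Let $\gamma\in i\lf_0^*$ be the character $X\mapsto\operatorname{tr}(\ad X|_\uf)$.

Throughout, $Y$ is an irreducible $(\lf,K_L)$-module. By a \emph{globalization} of $Y$ we mean a smooth Fr\'echet representation $W$ of $L$ whose module of $K_L$-finite vectors is $Y$. Examples are the Casselman--Wallach globalization $Y^\infty$ and the maximal globalization $Y^{\max}$. They differ unless $Y$ is finite-dimensional. We let $\uf$ act on $W$ by zero.

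\begin{dfn}
The spaces \emph{smoothly cohomologically induced} from $W$ are the cohomology spaces $H^p(W)$, with the quotient topology, of the complex
\[
A^p(W):=\bigl(\RC^\infty(G;W)\otimes\wedge^p\uf^*\bigr)^L .
\]
Its differential $\db$ is the Chevalley--Eilenberg differential for the action of $\uf$ by right derivatives. The group $G$ acts by left translations.
\end{dfn}

This is the standard complex of the Lie pair $(\q,L)$ with coefficients in $\RC^\infty(G)\widehat\otimes W$. It is also the Dolbeault complex of $G/L$ with coefficients in $W$. Its algebraic counterpart is
\[
\CR^p(Y):=\Gamma^p\bigl(\Hom_{\mathrm U(\q)}(\mathrm U(\g),Y)_{K_L\text{-finite}}\bigr),
\]
where $\Gamma^p$ is the $p$-th derived Zuckerman functor. Wong's theorem (\cite{Wo2}; see also \cite[Section 7]{Vo2}) says that $H^p(Y^{\max})$ is Hausdorff and
\begin{equation}\label{wong}
H^p(Y^{\max})\cong\CR^p(Y)^{\max}\qquad\text{for all }p.
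\end{equation}
We say that $Y$ is \emph{in the good range} if its infinitesimal character $\Lambda$ satisfies $\operatorname{Re}\la\Lambda-\gamma/2,\alpha\ra>0$ for all roots $\alpha$ of $\uf$. In this case $\CR^p(Y)=0$ for $p\ne s$, and $\CR^s(Y)$ is irreducible \cite[Theorem 0.50]{KV}. Every $Y$ enters the good range after a twist by a large power of $\wedge^n\uf$.

\subsection{The defect of a nilpotent element}
Embed $Y$ in a principal series of $L$, realized on $L^2$-sections over $K_L$. Let $(\pi,\CH)$ be the closure of $Y$, with norm $\|\cdot\|$. Its space of smooth vectors is $Y^\infty$. We use the following semiclassical form of Howe's wave front set (cf.\ \cite{Ho,NV}).

\begin{dfn}\label{def:wf}
The set $\WF(Y)$ consists of the $\xi\in i\lf_0^*$ for which there are a sequence $h\to0^+$ and unit vectors $w_h\in Y^\infty$ with $\|h\pi(X)w_h-\xi(X)w_h\|\to0$ for all $X\in\lf$.
\end{dfn}

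It is a closed union of nilpotent $L$-orbits (Lemma \ref{lem:wf}). We extend functionals on $\lf$ to $\g$ by zero on $\m:=\uf\oplus\bar\uf$. Each $\xi\in i\lf_0^*$ then defines a Hermitian form
\[
B_\xi(X,X'):=\xi([X,\overline{X'}])\qquad(X,X'\in\uf).
\]
Write $\ind$ for the number of negative eigenvalues of a Hermitian form. The form $B_\gamma$ is nondegenerate, and $\ind B_\gamma=s$.

\begin{dfn}
The \emph{defect} of a nilpotent element $\xi\in i\lf_0^*$ is
\[
\delta(\xi):=s-\ind B_\xi-\ind\bigl(B_\gamma|_{\ker B_\xi}\bigr).
\]
\end{dfn}

The defect is a nonnegative integer and is constant on $L$-orbits. It can be read off from the signed Jordan blocks of $\xi$ on $\uf$ (Lemma \ref{lem:blocks}).

\subsection{Structure of the paper}
Section \ref{sec:pre} collects the known results that we use. In Section \ref{sec:frob} we show that Hausdorff cohomology forces the existence of a nonzero continuous map from the $\uf$-homology of $H^s(W)$ back to $W$. Section \ref{sec:levi} contains the linear algebra of the forms $B_\xi$. Section \ref{sec:contr} contains the main estimate: certain convolution operators contract weighted $L^2$-norms of cohomology classes by an arbitrarily small factor.

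In Section \ref{sec:cw} we iterate this estimate and obtain the obstruction.

\begin{thmd}\label{thm1}
Let $Y$ be in the good range. Let $\CO\subset i\g_0^*$ be a $G$-orbit that is maximal, for the closure order, among the $G$-orbits meeting $\WF(Y)$. If $\delta>0$ on $\CO\cap\WF(Y)$, then $H^p(Y^\infty)$ is not Hausdorff for some $p\le s$.
\end{thmd}

Section \ref{sec:conv} treats arbitrary globalizations and proves the converse of Wong's theorem.

\begin{thmd}\label{thm2}
Suppose that $\g_0$ is a complex simple Lie algebra or $\mathfrak{sl}_{2r+1}(\R)$. Let $W$ be any globalization of $Y$.
\begin{itemize}
\item[(a)] The natural map induces a topological isomorphism
\[
H^s(W)/\overline{\{0\}}\cong\CR^s(Y)^{\max}.
\]
\item[(b)] If $Y$ is in the good range, then $H^p(W)$ is Hausdorff for all $p$ if and only if $W=Y^{\max}$.
\end{itemize}
\end{thmd}

Theorem \ref{thm:rigid} gives the same conclusions for every $G$, under a boundedness condition on Levi forms. In Section \ref{sec:simple} we determine the simple groups for which closed range always holds.

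\begin{thmd}\label{thm3}
Suppose that $\g_0$ is simple. Then $H^p(Y^\infty)$ is Hausdorff for all $x$, $Y$ and $p$ if and only if $G$ is compact or is locally isomorphic to $\mathrm{SL}_2(\R)$, $\mathrm{SL}_2(\C)$ or $\mathrm{SL}_3(\R)$.
\end{thmd}

For the groups in this list, every $Y$ is finite-dimensional. Section \ref{sec:simple} also shows that the condition on $\delta$ cannot be dropped from Theorem \ref{thm1}. We do not claim that this condition is necessary for the failure of closed range. Nor do we consider complexes with growth conditions at infinity.

Several tools are borrowed. Lemma \ref{lem:Zq} is a microlocal form of H\"ormander's estimate under the condition $Z(q)$ \cite{Hor}. The exhaustion function is that of Schmid and Wolf \cite{SW1}. Defect measures are due to G\'erard \cite{Ge}, and the use of long convolution products follows Ehrenpreis's construction of cutoff functions. That Levi forms obstruct smooth solvability is a classical theme in CR geometry \cite{AFN,BHN}, and Schmid and Wolf used hyperfunction coefficients in their realization of standard modules \cite{SW2}. The difficulty in our setting is that the Levi forms are degenerate and the manifold is not compact.

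\section{Preliminaries on globalizations}\label{sec:pre}

This section fixes notation and states the results taken from the literature.

\subsection{Notations and conventions}
We equip $\g$ with the inner product given by a positive multiple of $-\mathrm{Kill}(X,\theta\overline{X'})$. We write $\xi^\sharp\in\g$ for the element dual to $\xi\in\g^*$ under the Killing form. Left translation is denoted by $\Pi$, and the right derivative along $X$ by $R_X$. For $f\in\RC_c^\infty(\g_0)$ and $\eta\in\g^*$, put $\hat f(\eta):=\int f(X)e^{\eta(X)}dX$, and similarly for $\lf_0$. The letter $C$ denotes constants independent of the small parameter $h$.

Let $\Delta:=1-\sum X_i^2$, summed over an orthonormal basis of $\kk_0$. Its eigenvalue on a $K$-type $\mu$ is written $|\mu|^2$. Define $\Delta_L$ and $|\tau|$ for $K_L$ in the same way.

On a principal series, $X\in\lf_0$ acts by a real vector field plus a term of order zero. Hence
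\begin{equation}\label{model}
\pi(X)+\pi(X)^*\ \text{is bounded},\qquad \|\pi(X)w\|\le C|X|\,\|\Delta_L^{1/2}w\| .
\end{equation}
The representations $\pi(l)$ and $\pi(l^{-1})^*$ have the same smooth vectors, namely the $K_L$-smooth ones. Every Harish-Chandra module of $G$ has a Hilbert norm $\|\cdot\|$ of the same kind.

Let $M$ be a Harish-Chandra module of $G$, with contragredient $M^\vee$. We use three facts. The first two also hold for $L$.
\begin{itemize}
\item[(G1)] One has $(M^\vee)^{\max}=\Hom_{\g,K}(M,\RC^\infty(G))$, and $\Ext^i_{\g,K}(M,\RC^\infty(G))=0$ for $i>0$. The functor $M\mapsto M^{\max}$ is exact, and every globalization of $M$ embeds continuously in $M^{\max}$. See \cite{Sc,KS}.
\item[(G2)] The space $M^{\max}$ consists of the series $\sum_\mu v_\mu$, $v_\mu\in M_\mu$, with $\sum e^{-\sigma|\mu|}\|v_\mu\|<\infty$ for all $\sigma>0$. Every continuous seminorm $\mathsf p$ on a globalization of $M$ satisfies $\mathsf p(v)\le C_\sigma e^{\sigma|\mu|}\|v\|$ for all $\sigma>0$, $\mu$ and $v\in M_\mu$. Both statements express that the minimal globalization is the space of $K$-analytic vectors. See \cite{Sc,KS,GKKS}.
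\item[(G3)] The space $N:=H_j(\uf,M)$ is a Harish-Chandra module of $L$. The space $H^j(\uf,(M^\vee)^{\max})$ is Hausdorff, and its pairing with $N$ identifies it with $(N^\vee)^{\max}$. This is Bratten's comparison theorem \cite{Br2} in dual form \cite{BC}.
\end{itemize}
We also use that $\widehat\otimes\,W$ preserves exact sequences of nuclear Fr\'echet spaces.

\subsection{Defect measures}
Let $\Omega$ be a manifold with a smooth density, and let $u_h$ be a bounded sequence in $L^2_{\mathrm{loc}}(\Omega)$ with values in a Hilbert space, where $h\to0$. After passing to a subsequence, there is a positive Radon measure $\nu$ on $T^*\Omega$ such that
\begin{equation}\label{defect}
\lim\|Au_h\|^2=\int|a|^2\,d\nu
\end{equation}
for every compactly supported scalar semiclassical operator $A$ whose symbol $a$ decreases rapidly along the fibres. See \cite{Ge} or \cite[Chapter 5]{Zw}. The proof is the same as for scalar $u_h$, since tensoring with a Hilbert space does not change operator norms. We call $\nu$ a \emph{defect measure} of $u_h$.

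We identify $T^*G$ with $G\times\g_0^*$ so that $hR_X$ has symbol $i\zeta(X)$ at $(g,\zeta)$.

\begin{lemd}\label{lem:supp}
Let $\Omega$ be a right $L$-stable open subset of $G$, or let $\Omega=L$. Let $E$ be a finite-dimensional representation of $L$, and suppose that $u_h:\Omega\to\CH\otimes E$ satisfies $u_h(gl)=l^{-1}u_h(g)$. Then $-i\zeta|_\lf\in\WF(Y)$ for every $(g,\zeta)\in\supp\nu$.
\end{lemd}

\begin{proof}
Put $\xi:=-i\zeta|_\lf$. Take $A$ with symbol supported near $(g,\zeta)$ and nonzero there. The function $v:=Au_h$ has values in $Y^\infty\otimes E$, and $\lim\|v\|>0$. By equivariance,
\[
h\pi(X)v=-A(hR_Xu_h)+O(h)\qquad(X\in\lf).
\]
By \eqref{defect}, the limit of $\|(h\pi(X)-\xi(X))v\|/\|v\|$ is as small as we please when the support of the symbol is small. Sum the squares over a basis of $\lf$. Some component of $v$ at some point then gives a vector as in Definition \ref{def:wf}.
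\end{proof}

\begin{lemd}\label{lem:wf}
The set $\WF(Y)$ is a closed $L$-stable cone of nilpotent elements. It is nonzero if $Y$ is infinite-dimensional.
\end{lemd}

\begin{proof}
It is a closed $L$-stable cone by definition. Let $\xi$ and $w_h$ be as in Definition \ref{def:wf}. Integration along one-parameter subgroups gives $\pi(\exp hX)w_h-e^{\xi(X)}w_h\to0$, locally uniformly in $X\in\lf_0$. Hence $\pi_h(f):=\int f(X)\pi(\exp hX)\,dX$ satisfies
\begin{equation}\label{coherent}
\pi_h(f)w_h-\hat f(\xi)w_h\to0\qquad(f\in\RC_c^\infty(\lf_0)).
\end{equation}
Let $D\in\mathrm U(\lf)$ have order $d$ and principal symbol $P$. Integration by parts and \eqref{coherent} give $h^d\pi(D)\pi_h(f)w_h-P(\xi)\hat f(\xi)w_h\to0$. Since $Y$ has an infinitesimal character, all homogeneous invariant polynomials of positive degree vanish at $\xi$. So $\xi$ is nilpotent.

If $Y$ is infinite-dimensional, take unit vectors $w_h$ of $K_L$-types $\tau$ with $h=1/|\tau|\to0$. Put $u_h(l):=\pi(l)^{-1}w_h$. By \eqref{model}, the functions $hR_Xu_h$ are locally bounded. So no mass escapes along the fibres, and $\nu\ne0$. The equation $h^2\Pi(\Delta_L)u_h=u_h$ shows that $\supp\nu$ misses the zero section. Now apply Lemma \ref{lem:supp}.
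\end{proof}

\section{Frobenius reciprocity}\label{sec:frob}

In this section $W$ is any globalization of $Y$. We find the $K$-finite part of $H^p(W)$ and construct the map back to $W$.

\subsection{The $K$-finite cohomology}
Let $M$ be a Harish-Chandra module of $G$. Write $C(M,W)$ for the total complex of $C^\bullet(\g,K;\Hom(M,A^\bullet(W)))$. It is a subcomplex of
\[
\widetilde C(M,W):=C^\bullet\bigl(\g\oplus\q,K\times K_L;\Hom(M,\RC^\infty(G;W))\bigr).
\]
Restricting cochains to the diagonal copy of $(\q,K_L)$ and evaluating at $1\in G$ gives a chain map
\[
\res:\widetilde C(M,W)\to C^\bullet(\q,K_L;\Hom(M,W)).
\]
The target does not depend on $W$, and it computes $\Ext^\bullet_{\q,K_L}(M,Y)$.

\begin{prpd}\label{prop:res}
The restriction of $\res$ to $C(M,W)$ is a quasi-isomorphism.
\end{prpd}

\begin{proof}
The map $G/K_L\to G/L$ is a vector bundle \cite{Mo}. By the Poincar\'e lemma along its fibres, $H^i(\lf,K_L;\RC^\infty(G;W)\otimes\wedge^j\uf^*)=0$ for $i>0$. So $C(M,W)\subset\widetilde C(M,W)$ is a quasi-isomorphism. By (G1), so is the inclusion
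\[
C^\bullet(\q,K_L;(M^\vee)^{\max}\widehat\otimes W)\subset\widetilde C(M,W).
\]
On this last subcomplex, $\res$ is induced by the natural map
\begin{equation}\label{incl}
(M^\vee)^{\max}\widehat\otimes W\to\Hom(M,W).
\end{equation}
The proposition is therefore equivalent to the statement that \eqref{incl} is an isomorphism on $(\q,K_L)$-cohomology.

All of this applies with $(G,\q)$ replaced by $(L,\lf)$, and then $\res$ is the identity on $C(M,W)$. Thus $(N^\vee)^{\max}\widehat\otimes W\to\Hom(N,W)$ is an isomorphism on $(\lf,K_L)$-cohomology for every Harish-Chandra module $N$ of $L$. By (G3), the map induced by \eqref{incl} on $H^j(\uf,\cdot)$ is of this form, with $N=H_j(\uf,M)$. The Hochschild--Serre spectral sequence finishes the proof.
\end{proof}

\begin{cord}\label{cor:Kfin}
The map $H^p(W)\to H^p(Y^{\max})$ is bijective on each $K$-isotypic component. Its kernel is the closure of zero.
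\end{cord}

\begin{proof}
Let $E$ be the $K$-finite part of the cone of $A^\bullet(W)\to A^\bullet(Y^{\max})$. By Proposition \ref{prop:res}, the total complex of $C^\bullet(\g,K;\Hom(M,E))$ is acyclic for all $M$. If $H^p(E)$ were the lowest nonzero cohomology, then $\Hom_{\g,K}(M,H^p(E))$ would vanish for all $M$.

Dolbeault cohomology has a generalized infinitesimal character whenever its coefficients do, with no assumption of closed range \cite{Pr}. So $H^p(E)$ is a union of Harish-Chandra modules, which is a contradiction. This proves the first assertion.

The kernel is closed by Wong's theorem. A cocycle representing an element of the kernel is the sum of its $K$-isotypic components, and each of these is exact. This proves the second assertion.
\end{proof}

\subsection{The evaluation map}
Write $\partial$ for the differential of the standard complex for $\uf$-homology.

\begin{prpd}\label{prop:ev}
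Suppose that $Y$ is in the good range and that $H^p(W)$ is Hausdorff for all $p\le s$. Put $V:=H^s(W)$, and let $\CZ\subset\wedge^s\uf\otimes V$ be the space of cycles. Then there is a continuous $L$-map $\ev:\CZ\to W$ that vanishes on boundaries and maps $\CZ\cap(\wedge^s\uf\otimes V_K)$ onto $Y$.
\end{prpd}

\begin{proof}
By Corollary \ref{cor:Kfin} and \eqref{wong}, $H^p(W)=0$ for $p<s$, and $M:=V_K\cong\CR^s(Y)$ is nonzero. Define
\[
e:\wedge^p\uf\otimes A^p(W)\to W,\qquad e(X\otimes\omega):=\omega(1)(X).
\]
At the identity, $\Pi(X)=-R_X$. So the formulas for the two differentials give $e\partial=e\db$ on $\wedge^{p+1}\uf\otimes A^p(W)$.

Given $z\in\CZ$, choose a $\db$-closed representative $z_s$. Since the lower cohomology vanishes, there are $z_p\in\wedge^p\uf\otimes A^p(W)$ with $\partial z_p=\db z_{p-1}$ for $1\le p\le s$. Put
\[
\ev(z):=\sum_p(-1)^pe(z_p).
\]
The identity $e\partial=e\db$ shows that this is independent of the choices and vanishes on boundaries. The tuples $(z_p)$ form a Fr\'echet space that maps onto $\CZ$. So $\ev$ is continuous by the open mapping theorem. It is clearly $L$-equivariant.

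It remains to show that $\ev$ is nonzero on $H_s(\uf,M)$. We have $H^s(C(M,W))=\Hom_{\g,K}(M,V)$. Let $c$ be a cocycle representing the inclusion, with components $c_i:\wedge^i\g\otimes M\to A^{s-i}(W)$. Let $z\in\wedge^s\uf\otimes M$ be a cycle, and let $z^{(p)}\in\wedge^p\uf\otimes\wedge^{s-p}\uf\otimes M$ be the components of its coproduct. The coproduct is the chain map induced by the diagonal $\uf\to\uf\oplus\uf$. So we may take $z_p=\pm(1\otimes c_{s-p})z^{(p)}$, with the Koszul signs, and then $\ev(z)=\pm\res(c)(z)$. The class of $\res(c)$ is nonzero by Proposition \ref{prop:res}. It therefore suffices to prove that the edge map
\[
\Ext^s_{\q,K_L}(M,Y)\to\Hom_{\lf,K_L}(H_s(\uf,M),Y)
\]
is injective.

For any $(\lf,K_L)$-module $Y'$ there are two spectral sequences converging to $\Ext^{a+b}_{\q,K_L}(M,Y')$, with $E_2$-terms
\[
\Ext^a_{\g,K}(M,\CR^b(Y'))\qquad\text{and}\qquad\Ext^a_{\lf,K_L}(H_b(\uf,M),Y');
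\]
see \cite[Chapter V]{KV}. Let $b$ be minimal such that $H_b(\uf,M)$ has an irreducible quotient $Y'$ with the same infinitesimal character as $Y$. The second sequence gives $\Ext^b_{\q,K_L}(M,Y')\ne0$. Since $Y'$ is in the good range, the first gives $b\ge s$. So the second sequence for $Y$ vanishes in the rows $b<s$, and the edge map is injective.
\end{proof}

\section{Levi forms}\label{sec:levi}

Here we compute the Levi form of an exhaustion function of $G/L$, and compare it with the forms $B_\xi$.

\subsection{The exhaustion function}
Put $\CP:=K\exp(\p_0\cap\m_0)$. By \cite{Mo}, multiplication $\CP\times\exp(\p_0\cap\lf_0)\to G$ is a diffeomorphism, and $\CP\to G/L$ is a principal $K_L$-bundle.

Let $v_0$ be a unit vector in $\wedge^n\uf\subset\wedge^n\g$. It is killed by $\uf$, and $L$ acts on it by a unitary character with differential $\gamma$. So
\[
\varphi(g):=\log\|gv_0\|
\]
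is a function on $K\backslash G/L$. For $0\ne X\in\p_0\cap\m_0$, the function $t\mapsto\varphi(\exp tX)$ is strictly convex and vanishes to second order at $0$. Hence $\varphi$ is nonnegative and proper on $G/L$. We scale the inner product on $\g$ so that
\begin{equation}\label{lip}
|\varphi(\exp(X)g)-\varphi(g)|\le|X|\qquad(X\in\g_0,\ g\in G).
\end{equation}

\begin{lemd}\label{lem:phi}
For $X\in\uf$, let $A_{\bar\uf}$ be the $\bar\uf$-component of $[X,\bar X]$. Then
\[
2(R_XR_{\bar X}-R_{A_{\bar\uf}})\varphi(g)=B_\gamma(X,X)+Q_g(X,X),
\]
where $Q_g$ is a positive definite Hermitian form depending continuously on $g$.
\end{lemd}

\begin{proof}
Put $F(g):=\|gv_0\|^2$. Then $R_{\bar X}F=\la g\bar Xv_0,gv_0\ra$ and
\[
R_XR_{\bar X}F=\gamma([X,\bar X])F+R_{A_{\bar\uf}}F+\|g\bar Xv_0\|^2 .
\]
This gives the formula, with
\[
Q_g(X,X)=F^{-2}\bigl(\|g\bar Xv_0\|^2\|gv_0\|^2-|\la g\bar Xv_0,gv_0\ra|^2\bigr).
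\]
It is positive for $X\ne0$, because $\bar Xv_0\notin\C v_0$.
\end{proof}

The adjoint of $X\in\uf$ on $\wedge^n\g$ is $-\theta\bar X$. Hence
\begin{equation}\label{Bgamma}
B_\gamma(X,\theta X)=-\|(\theta\bar X)v_0\|^2<0\qquad(0\ne X\in\uf).
\end{equation}
As $B_\gamma$ is $\theta$-invariant, it is the orthogonal sum of a negative definite form on $\uf\cap\kk$ and a positive definite form on $\uf\cap\p$.

\subsection{The defect}
Let $\xi\in i\lf_0^*$ be nilpotent. Then $B_\xi=B_\gamma(N_\xi\,\cdot,\cdot)$, where $N_\xi:=(\ad\gamma^\sharp)^{-1}\ad\xi^\sharp$ is a nilpotent operator on $\uf$, self-adjoint for $B_\gamma$. By the normal form of such operators \cite[Chapter 5]{GLR}, $\uf$ is an orthogonal sum of blocks. A block has a basis $X,N_\xi X,\dots,N_\xi^{d-1}X$ in which $B_\gamma(N_\xi^iX,N_\xi^jX)$ equals a sign $\varsigma$ if $i+j=d-1$, and $0$ otherwise.

\begin{lemd}\label{lem:blocks}
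The defect $\delta(\xi)$ is the number of blocks with $d\ge2$ and $\varsigma=(-1)^d$.
\end{lemd}

\begin{proof}
On a block, $\ind B_\gamma$ equals $d/2$ for even $d$ and $(d-\varsigma)/2$ for odd $d$. The form $B_\xi$ has a one-dimensional kernel, and its index is given by the same rule with $d-1$ in place of $d$. The form $B_\gamma$ vanishes on this kernel unless $d=1$. So the contribution to $\delta(\xi)$ is $0$ for $d=1$, $(1+\varsigma)/2$ for even $d$, and $(1-\varsigma)/2$ for odd $d\ge3$.
\end{proof}

For $c>0$, define
\[
\Sigma_c:=\{\xi\in\WF(Y)\,:\,B_\xi+B_\gamma+c\la\cdot,\cdot\ra\text{ has at least $s$ nonpositive eigenvalues}\}.
\]
Let $\Sigma_c^\infty\subset\WF(Y)$ be the set of limits of sequences $\eps_k\xi_k$ with $\xi_k\in\Sigma_c$ and $\eps_k\to0^+$.

\begin{lemd}\label{lem:orbit}
An orbit $\CO$ satisfying the hypotheses of Theorem \ref{thm1} meets none of the sets $\Sigma_c^\infty$.
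\end{lemd}

\begin{proof}
Let $\xi\in\CO\cap\WF(Y)$. We first show that $L\xi$ is open in $\WF(Y)$. Otherwise $\xi$ lies in the closure of another orbit $L\xi'\subset\WF(Y)$, and $L\xi'$ meets the Slodowy slice of $\xi$ for $L$ at a point other than $\xi$. This slice lies in the Slodowy slice for $G$, which meets $\CO$ only at $\xi$. So $G\xi'\ne\CO$, contrary to maximality.

Suppose now that $\eps_k\xi_k\to\xi$ with $\xi_k\in\Sigma_c$. For large $k$ we have $\eps_k\xi_k=l_k\xi$ with $l_k\to1$ in $L$. Since $B_\gamma$ is $L$-invariant, the form
\begin{equation}\label{pert}
B_\xi+\eps_k\bigl(B_\gamma+\tfrac c2\la\cdot,\cdot\ra\bigr)
\end{equation}
has at least $s$ nonpositive eigenvalues for large $k$.

Let $E_+$ be a maximal positive subspace for $B_\xi$. Let $E_0\subset\ker B_\xi$ be a subspace of maximal dimension on which $B_\gamma\ge0$. Then \eqref{pert} is positive definite on $E_+\oplus E_0$ for large $k$. This space has dimension $n-s+\delta(\xi)>n-s$, a contradiction.
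\end{proof}

\begin{lemd}\label{lem:bounded}
If $\g_0$ is a complex simple Lie algebra or $\mathfrak{sl}_{2r+1}(\R)$, then every $\Sigma_c$ is bounded.
\end{lemd}

\begin{proof}
We first find an $\lf$-submodule $\uf_1\subset\uf$ with $[\uf_1,\bar\uf_1]=0$ on which no nonzero nilpotent element of $\lf_0$ acts trivially.

In the complex case, $\g=\g_1\oplus\bar\g_1$ with $\g_1$ simple. Take $\uf_1:=\uf\cap\g_1$. This module and its dual $\bar\uf\cap\g_1$ generate $\g_1$, so $\lf\cap\g_1$ acts faithfully on it.

In the other case, let $E_a\subset\C^{2r+1}$ be the eigenspaces of $x$. Then $\bar E_a=E_{-a}$, and so $E_0\ne0$. Take $\uf_1:=\bigoplus_{a>0}\Hom(E_0,E_a)$. A nilpotent element of $\lf_0$ acting trivially on $\uf_1$ vanishes on $E_a$ for all $a\ge0$, and hence is zero.

Let $\xi\in\Sigma_c$. The forms $B_\gamma+tB_\xi$ are nondegenerate for all real $t$. So $B_\gamma+B_\xi$ has exactly $s$ negative eigenvalues, and these are all at most $-c$. The inverse of its matrix is therefore at least $-1/c$. Equivalently,
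\[
B'(X,X'):=B_\gamma((1+N_\xi)^{-1}X,X')
\]
is bounded below, uniformly in $\xi\in\Sigma_c$. The form $B'$ vanishes on $\uf_1$ and on $\theta\uf_1$. Hence it is uniformly bounded on $\uf_1\times\theta\uf_1$. By \eqref{Bgamma}, $B_\gamma$ pairs these two spaces perfectly, so $(1+N_\xi)^{-1}|_{\uf_1}$ is bounded. It has determinant one, so $N_\xi|_{\uf_1}$ is bounded too. Finally, $|\xi|\le C\|N_\xi|_{\uf_1}\|$ on the nilpotent cone, by compactness and the choice of $\uf_1$.
\end{proof}

\section{A contraction estimate}\label{sec:contr}

In this section the coefficients are $Y^\infty$. We locate the defect measures of almost harmonic forms, and deduce the estimate on which the main theorems rest.

\subsection{Weighted norms}
Put $D_R:=\{\varphi<R\}\subset G/L$. For a form $\omega$ and $g\in\CP$, put $|\omega|(gL):=\|\omega(g)\|$. Define the $K$-invariant seminorms
\[
\|\omega\|_{t,R}^2:=\int_{D_R}|\omega|^2e^{-2t\varphi}\qquad(t\ge0).
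\]

Consider an operator $\int\Pi(\exp hX)\,d\lambda(X)$, where $\lambda$ is a scalar or matrix-valued measure on $\g_0$. We say that it has \emph{radius} $a$ and \emph{mass} $M$ if $\lambda$ is supported in $\{|X|\le a\}$ and has total variation at most $M$. Such an operator $T$ commutes with $\db$.

For $g$ in a compact subset of $\CP$, the point $\exp(-hX)g$ lies within $O(h)$ of $\CP$. Together with \eqref{lip}, this gives
\begin{equation}\label{crude}
\|T\omega\|_{t,R-ah}\le2M\|\omega\|_{t,R}
\end{equation}
when $aht\le1/2$, $R$ stays bounded, and $h$ is small. For $f\in\RC_c^\infty(\g_0)$, write
\[
\Op_h(f):=\int f(X)\Pi(\exp hX)\,dX .
\]

\subsection{Almost harmonic forms}
Write $e_j$ and $\iota_j$ for exterior and interior multiplication on $\wedge^\bullet\C^n$.

\begin{lemd}\label{lem:Zq}
Let $P_1,\dots,P_n$ be scalar first order semiclassical differential operators on a manifold $\Omega$, whose coefficients converge smoothly as $h\to0$. Let $p_j$ and $c_{jk}$ be the limiting symbols of $P_j$ and $h^{-1}[P_j,P_k^*]$. Let $u_h$ be bounded in $L^2_{\mathrm{loc}}(\Omega;\CH\otimes\wedge^s\C^n)$, with
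\[
\sum e_jP_ju_h=O(h)\qquad\text{and}\qquad\sum\iota_jP_j^*u_h=O(h)\qquad\text{in }L^2_{\mathrm{loc}}.
\]
Then at every point in the support of a defect measure of $u_h$, all $p_j$ vanish and $(c_{jk})$ has at least $s$ nonpositive eigenvalues.
\end{lemd}

\begin{proof}
Let $v:=Au_h$, where the symbol of $A$ is supported near the given point and is nonzero there. Then $\lim\|v\|>0$, and $v$ satisfies the same two equations. The anticommutation relations give
\begin{equation}\label{mkh}
\begin{split}
O(h^2)&=\Bigl\|\sum e_jP_jv\Bigr\|^2+\Bigl\|\sum\iota_jP_j^*v\Bigr\|^2\\
&=\sum_j\|P_jv\|^2+\sum_{j,k}\la[P_j,P_k^*]\iota_kv,\iota_jv\ra .
\end{split}
\end{equation}
The last sum is $O(h)$. So $P_jv\to0$, and $p_j$ vanishes at the point.

After a constant unitary change of basis, $(c_{jk})$ is diagonal at the point, with entries $c_j$. Let $\sigma>0$. By \eqref{defect}, if the support of the symbol is small, then $h^{-1}[P_j,P_k^*]$ may be replaced by its value at the point, with an error at most $\sigma\|v\|^2$ in each term for small $h$. When $c_j<0$, use $\|P_jv\|^2\ge-\la[P_j,P_j^*]v,v\ra$. The right side of \eqref{mkh} is then at least
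\[
h\Bigl(\sum_{c_j>0}c_j\|\iota_jv\|^2-C\sigma\|v\|^2\Bigr),
\]
where $C$ depends only on $n$. Suppose that more than $n-s$ of the $c_j$ are positive. Then every set of $s$ indices contains one with $c_j>0$. For small $\sigma$, the last expression is at least a positive multiple of $h\|v\|^2$. This contradicts \eqref{mkh}.
\end{proof}

\begin{lemd}\label{lem:harm}
Let $h\to0$ and $ht\to\eps'>0$. Let $\omega_h$ be weakly $\db$-closed $\CH$-valued $s$-forms on $D_R$ such that
\[
\|\omega_h\|_{t,R}\le1\qquad\text{and}\qquad|\la\omega_h,\db\chi\ra_{t,R}|\le\|\chi\|_{t,R}
\]
for all $\chi\in A^{s-1}(Y^\infty)$ with compact support in $D_R$. Let $\nu$ be a defect measure of $u_h:=e^{-t\varphi}\omega_h$, viewed as functions on an open subset of $G$. If $(g,\zeta)\in\supp\nu$ and $\xi:=-i\zeta|_\lf$, then
\begin{itemize}
\item $\xi\in\WF(Y)$;
\item $i\zeta(X)=-\eps'R_X\varphi(g)$ for all $X\in\uf$; and
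\item $B_\xi+\eps'(B_\gamma+Q_g)$ has at least $s$ nonpositive eigenvalues.
\end{itemize}
\end{lemd}

\begin{proof}
The first assertion is Lemma \ref{lem:supp}. For the others, take a local section $\varrho:U\to\CP$ and an orthonormal basis $X_j$ of $\uf$. Let $Z_j$ be the right $L$-invariant vector field on $\varrho(U)L$ that equals $R_{X_j}$ along $\varrho(U)$. At each point, the $Z_j$ form a basis of the left invariant distribution $\uf$.

For $w:U\to\CH\otimes\wedge^\bullet\uf^*$, put $\tilde w(\varrho(z)l):=(\pi(l)^{-1}\otimes1)w(z)$. Under $w\mapsto\tilde w$, the field $Z_j$ corresponds to
\[
\nabla_j=Z_j^0-\pi(a_j(z)),
\]
where $Z_j^0$ is a vector field on $U$ and $a_j:U\to\lf$ is smooth. Likewise $\bar Z_j$ corresponds to $\bar\nabla_j=\bar Z_j^0-\pi(\bar a_j(z))$. In the trivialization $\varrho$, we have $\db=\sum e_j\nabla_j$ up to a locally bounded operator. By \eqref{model}, the formal adjoint of $\nabla_j$ is $-\bar\nabla_j$ up to a locally bounded operator. So $w:=u_h\circ\varrho$ satisfies, in the weak sense,
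\[
\sum e_j(\nabla_j+tZ_j\varphi)w=O(1),\qquad\sum\iota_j(-\bar\nabla_j+t\bar Z_j\varphi)w=O(1)\qquad\text{in }L^2_{\mathrm{loc}}.
\]
Thus Lemma \ref{lem:Zq} applies to $\tilde w$, with $P_j:=hZ_j+htZ_j\varphi$. The functions $\tilde w$ and $u_h$ differ by a smooth invertible matrix, so their defect measures have the same support.

The vanishing of the $p_j$ is the second assertion. Where it holds, the form $(c_{jk})$ does not depend on the frame, and we may compute it with left invariant fields. For $X\in\uf$, put $A:=[X,\bar X]=A_\lf+A_\uf+A_{\bar\uf}$. The value of the form on $X$ is
\[
-i\zeta(A)+\eps'(R_XR_{\bar X}+R_{\bar X}R_X)\varphi .
\]
The second assertion and its complex conjugate give
\[
-i\zeta(A)=B_\xi(X,X)+\eps'(R_{A_\uf}-R_{A_{\bar\uf}})\varphi .
\]
Also $R_{\bar X}R_X\varphi=(R_XR_{\bar X}-R_{A_\uf}-R_{A_{\bar\uf}})\varphi$. So the value is
\[
B_\xi(X,X)+2\eps'(R_XR_{\bar X}-R_{A_{\bar\uf}})\varphi ,
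\]
and Lemma \ref{lem:phi} gives the third assertion.
\end{proof}

\subsection{The estimate}
We consider two situations.
\begin{itemize}
\item[(A)] We are given $\xi_0\in i\lf_0^*$ whose $G$-orbit meets none of the sets $\Sigma_c^\infty$.
\item[(B)] All the sets $\Sigma_c$ are bounded.
\end{itemize}

\begin{prpd}\label{prop:step}
Let $0<\kappa<1$ and $8e^{-R_1}\le\kappa$. There is $r>0$ with the following property. Let $f\in\RC_c^\infty(\g_0)$ be supported in $\{|X|\le a\}$, with $\|f\|_{L^1}\le1$, and put $T:=\Op_h(f)$. In case (A), assume that
\[
|\hat f(\eta)|\le\kappa/8\qquad\text{for all $\eta\in i\g_0^*$ with }|\eta-\xi_0|\ge r .
\]
Then for every sufficiently small $\eps>0$, the following holds for all sufficiently small $h$.

Let $\eps\le ht\le3\eps$ and $R_1+1\le R\le R_1+2$. Let $\omega\in A^s(Y^\infty)$ be closed; in case (B), assume that it has a $K$-type $\mu$ with $|\mu|=1/h$. Then there is $\beta\in A^{s-1}(Y^\infty)$, of type $\mu$ in case (B), such that
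\[
\|\beta\|_{t,R}\le2\|\omega\|_{t,R}\qquad\text{and}\qquad\|T(\omega-\db\beta)\|_{t+1,R-ah}\le\kappa\|\omega\|_{t,R}.
\]
\end{prpd}

\begin{proof}
We first fix the constants. Choose a smooth function $0\le\psi_1\le1$ on $G/L$, equal to $1$ on $D_{R_1}$ and compactly supported in $D_{R_1+1}$. Put $\psi(g\exp A):=\psi_1(gL)\psi_2(A)$ for $g\in\CP$ and $A\in\p_0\cap\lf_0$. Here $\psi_2$ is a bump function, normalized and so concentrated near $0$ that
\begin{equation}\label{psi}
\tfrac12\int_{G/L}\psi_1^2|u|^2\le\int_G\psi^2\|u\|^2\le2\int_{G/L}\psi_1^2|u|^2
\end{equation}
for all forms $u$. Choose $c>0$ such that $Q_g\ge c\la\cdot,\cdot\ra$ on the compact set $\supp\psi$. In case (A), compactness gives $r>0$ such that, for all small $\eps'>0$,
\begin{equation}\label{far}
|\Ad^*(g)\xi-\xi_0|\ge r\qquad(g\in\supp\psi,\ \xi\in\eps'\Sigma_c).
\end{equation}
We require $6a\eps\le1$, so that \eqref{crude} applies.

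We may assume that $\|\omega\|_{t,R}=1$. Consider the pairs $(\omega-\db\chi,\chi)$ with $\chi\in A^{s-1}(Y^\infty)$ compactly supported in $D_R$. Let $(\omega',\beta')$ be the element of least norm in the closure of this affine space, for the norms $\|\cdot\|_{t,R}$. Then $\omega'$ is weakly closed, and
\[
\|\omega'\|_{t,R}^2+\|\beta'\|_{t,R}^2\le1,\qquad\la\omega',\db\chi\ra_{t,R}=\la\beta',\chi\ra_{t,R}.
\]
In case (B) the minimizer has type $\mu$, and it can be approximated by pairs of type $\mu$. By \eqref{crude} and approximation, it suffices to prove that $\|T\omega'\|_{t+1,R-ah}<\kappa$.

On the set $\{\varphi\ge R_1\}$, the passage from $t$ to $t+1$ gains a factor $e^{-R_1}$. By \eqref{crude}, this set contributes at most $2e^{-R_1}\le\kappa/4$. So it suffices to prove that
\begin{equation}\label{inner}
\limsup\|T\omega'\|_{t,R_1}\le\kappa/2
\end{equation}
along any sequence of data with $h\to0$. We may assume that $ht\to\eps'\in[\eps,3\eps]$, and that $u:=e^{-t\varphi}\omega'$ has a defect measure $\nu$ over $D_{R_1+1}$. By Lemma \ref{lem:harm}, every $(g,\zeta)\in\supp\nu$ with $g\in\supp\psi$ satisfies
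\begin{equation}\label{where}
-i\zeta=\xi+O(\eps)\qquad\text{for some }\xi\in\eps'\Sigma_c ,
\end{equation}
with a constant depending only on $\psi$.

The operator $\psi e^{-t\varphi}Te^{t\varphi}$ is a semiclassical operator. Its limiting symbol is $\psi b$, where
\[
b(g,\zeta):=\hat f\bigl(\Ad^*(g)(-i\zeta-\eps'd\varphi)\bigr)
\]
decreases rapidly in $\zeta$. By \eqref{defect} and \eqref{psi},
\[
\limsup\|T\omega'\|_{t,R_1}^2\le2\int\psi^2|b|^2d\nu\qquad\text{and}\qquad\int\psi^2d\nu\le2 .
\]

In case (A), $\hat f$ is uniformly continuous on the strip $|\operatorname{Re}\eta|\le1$. So for small $\eps$, \eqref{far} and \eqref{where} give $|b|\le\kappa/4$ on the support of $\psi^2\nu$. This proves \eqref{inner}.

In case (B), the equation $h^2\Pi(\Delta)u=u$ shows that $(\Ad^*(g)\zeta)|_\kk$ has norm $1$ on $\supp\nu$. But \eqref{where} gives $\zeta=O(\eps)$, because $\Sigma_c$ is bounded. So $\psi^2\nu=0$ for small $\eps$, and \eqref{inner} holds again.
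\end{proof}

In the next two sections we apply the proposition $m:=\lceil\eps/h\rceil$ times, with
\begin{equation}\label{iter}
(t,R)=(m+j,\ R_1+2-jah),\qquad j=0,1,\dots,m-1 .
\end{equation}
For small $h$ we have $2mh\le3\eps$ and $2mah\le1/2$, so all these values are allowed.

\section{Casselman--Wallach coefficients}\label{sec:cw}

This section proves Theorem \ref{thm1} by contradiction. Assume that $H^p(Y^\infty)$ is Hausdorff for all $p\le s$. Let $V$, $\CZ$ and $\ev$ be as in Proposition \ref{prop:ev}, and fix $\xi_0\in\CO\cap\WF(Y)$. By Lemma \ref{lem:orbit}, we are in case (A).

\subsection{A homotopy}
Let $b\in\RC_c^\infty(\m_0)$ and $b_1\in\RC_c^\infty(\lf_0)$ be radial probability densities. Put
\[
f_1:=b_1e^{-\xi_0},\qquad f(X+X'):=b(X)f_1(X')\quad(X\in\m_0,\ X'\in\lf_0).
\]
Let $T:=\Op_h(f)$. Let $T_L$ denote the operator $\int f_1(X')\exp(hX')\,dX'$ in any smooth representation of $L$. The operator $T$ does not preserve cycles, but a small correction of it does.

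\begin{lemd}\label{lem:homotopy}
There are operators $T'$ on $\wedge^s\uf\otimes V$ that preserve $\CZ$ and satisfy $\ev\circ T'=T_L\circ\ev$, such that $T'-1\otimes T$ has bounded radius and mass $O(h)$.
\end{lemd}

\begin{proof}
Let $X_j$ be an orthonormal basis of $\uf$. The operator $\sum\partial_{X_j}\partial_{\bar X_j}$ is a multiple of the Laplacian of $\m_0$. Let $F$ be its radial fundamental solution. By the mean value property, $k_j:=\partial_{\bar X_j}(F-F*b)$ has compact support. The functions $k_j$ and $|X|\,|\nabla k_j(X)|$ are integrable, and
\[
\sum\partial_{X_j}k_j=\delta_0-b ,
\]
where $\delta_0$ is the Dirac measure. For a compactly supported distribution $k$ on $\m_0$, write $[k]:=\int k(X)\Pi(\exp hX)\,dX$. On $\wedge^\bullet\uf\otimes V$, put
\[
S:=h\sum e_j\otimes[k_j],\qquad T':=(1-\partial S-S\partial)T_L .
\]
Then $T'$ is a chain map homotopic to $T_L$. This gives the first two properties.

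To estimate $T'-1\otimes T$, use the coordinates $\exp(X)\,l$ near $1\in G$, with $X\in\m_0$ and $l\in L$. Both $h\Pi(X_i)\Pi(\exp hX)$ and $\Pi(\exp hX)\,h\Pi(X_i)$ have the form
\[
\partial_{X_i+h\alpha}\bigl(\Pi(\exp hX)\bigr)+h\,\Pi(\exp hX)\,h\Pi(\alpha').
\]
Here $\alpha\in\m$ and $\alpha'\in\lf$ are smooth functions of $(h,X)$ that vanish at $X=0$. Integrate against $k_j$. The distribution $\operatorname{div}(k_j\alpha)$ is bounded in $L^1$. For $A\in\lf$, the operator $h\Pi(A)T_L$ has bounded mass, because $f_1$ is smooth. Hence, modulo operators of bounded radius and mass $O(h)$,
\[
h\Pi(X_i)[k_j]T_L\equiv[k_j]\,h\Pi(X_i)T_L\equiv-[\partial_{X_i}k_j]T_L .
\]
The differential $\partial$ is $-\sum\iota_i\otimes\Pi(X_i)$ plus a constant matrix. It follows that
\[
(\partial S+S\partial)T_L\equiv[\delta_0-b]T_L ,
\]
and so $T'\equiv[b]T_L$. Finally, $[b]T_L\equiv1\otimes T$ by the Campbell--Hausdorff formula.
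\end{proof}

\subsection{Iteration}
Write $\|\cdot\|_{t,R}$ also for the quotient seminorms on $V$, and on its tensor products with finite-dimensional Hilbert spaces. Let
\[
J_k:V\to\Hom(\mathrm U_k(\g),V),\qquad(J_kv)(D):=\Pi(D)v .
\]

\begin{lemd}\label{lem:top}
The seminorms $\|J_kv\|_{0,R}$ define the topology of $V$.
\end{lemd}

\begin{proof}
They are continuous. Conversely, let $\mathsf q$ be a continuous seminorm on $A^s(Y^\infty)$. On forms, $\pi(\lf)$ acts through right derivatives. So $\mathsf q$ is dominated by an $\CH$-valued $\RC^j$-norm over a compact subset of $G$. A parametrix for an elliptic operator gives $1=\sum\Pi(F_i)\Pi(D_i)$, with $F_i\in\RC_c^j(G)$ and $D_i\in\mathrm U(\g)$. For suitable $R$ we have $\mathsf q(\Pi(F_i)\omega)\le C\|\omega\|_{0,R}$. Apply this to arbitrary representatives $\omega$ of the classes $\Pi(D_i)v$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
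By Lemma \ref{lem:top}, there are $k$ and $R_0$ such that
\begin{equation}\label{evbound}
\|\ev(z)\|\le C\|J_kz\|_{0,R_0}\qquad(z\in\CZ).
\end{equation}
Choose $\kappa$ with $2\kappa e^{2R_0+1}\le1/4$. Then choose $R_1\ge R_0$ and $r$ as in Proposition \ref{prop:step}. Dilating $b$ and $b_1$, we arrange that $f$ satisfies the hypothesis of case (A). Let $a$ bound the radii of $T$ and $T'$.

We have $\overline{f_1(-X)}=f_1(X)$. So \eqref{model} gives $\|T_L-T_L^*\|\le C_1h$ on $\CH$. Choose $\eps$ as in Proposition \ref{prop:step}, with $8C_1\eps\le1$, and put $m:=\lceil\eps/h\rceil$.

\emph{A lower bound.} Let $w_h$ be as in Definition \ref{def:wf} for $\xi_0$. Since $\hat f_1(\xi_0)=1$, \eqref{coherent} gives $T_Lw_h-w_h\to0$. Also, $\|h\Delta_L^{1/2}w_h\|$ is bounded. Truncating $w_h$, we obtain a unit vector $w\in Y$ whose $K_L$-types satisfy $|\tau|\le C/h$, such that $\|T_Lw\|\ge3/4$.

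Put $r_j:=\|T_L^{j+1}w\|/\|T_L^jw\|$. The inequality
\[
\|T_L^{j+1}w\|^2=\la T_L^jw,T_L^*T_L^{j+1}w\ra\le\|T_L^jw\|\bigl(\|T_L^{j+2}w\|+C_1h\|T_L^{j+1}w\|\bigr)
\]
shows that $r_{j+1}\ge r_j-C_1h$. So $r_j\ge1/2$ for $j\le m$, and
\begin{equation}\label{lower}
\|T_L^mw\|\ge2^{-m}.
\end{equation}

\emph{An upper bound.} The Fr\'echet space $\CZ/\ker\ev$ is a globalization of $Y$. By (G2), there is $z\in\CZ$ with $\ev(z)=w$ and $\|J_kz\|_{0,R_1+2}\le Ce^m$.

The map $J_k$ is $G$-equivariant, and $\exp(hX)$ acts on $\mathrm U_k(\g)$ by $1+O(h)$. By Lemma \ref{lem:homotopy}, we therefore have $J_kT'=(1\otimes T+T'')J_k$, where $T''$ has radius $a$ and mass $O(h)$. For small $h$, Proposition \ref{prop:step} and \eqref{crude} give
\[
\|J_kT'z'\|_{t+1,R-ah}\le2\kappa\|J_kz'\|_{t,R}
\]
for all $z'$ and all $(t,R)$ in \eqref{iter}. Using \eqref{evbound}, we obtain
\[
\begin{split}
\|T_L^mw\|=\|\ev(T'^mz)\|&\le Ce^{2mR_0}\|J_kT'^mz\|_{2m,R_1+1}\\
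&\le Ce^{2mR_0}(2\kappa)^me^m\le C4^{-m}.
\end{split}
\]
As $h\to0$, this contradicts \eqref{lower}.\qed

\section{The converse of Wong's theorem}\label{sec:conv}

We now allow an arbitrary globalization $W$. By Lemma \ref{lem:bounded}, Theorem \ref{thm2} is a special case of the next result.

\begin{thmd}\label{thm:rigid}
Let $G$ be arbitrary, and suppose that all the sets $\Sigma_c$ are bounded. Then assertions (a) and (b) of Theorem \ref{thm2} hold.
\end{thmd}

\subsection{Truncation}
Proposition \ref{prop:step} produces forms with values in $Y^\infty$. We truncate them to obtain forms with values in $W$.

Restriction identifies $A^p(W)$ with $\RC^\infty(\CP;W\otimes\wedge^p\uf^*)^{K_L}$. In this picture, let $\Delta_L$ act on the factor $W$, and let $E_N$ be the projection of that factor to the $K_L$-types with $|\tau|\le N$. The range of $E_N$ does not depend on $W$. The operator $\db$ has order one in $\pi(\lf)$. So for large $N$ it maps the range of $E_N$ into that of $E_{2N}$.

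Fix $R_0$. For a $K_L$-invariant continuous seminorm $\mathsf p$ on $W$, let $|\omega|_{\mathsf p,k}$ be the corresponding $\RC^k$-seminorm over $\CP\cap\{\varphi\le R_0\}$. As $R_0$, $\mathsf p$ and $k$ vary, these seminorms define the topology of $A^p(W)$.

\begin{lemd}\label{lem:tail}
Let $T=\Op_h(f)$ have mass $1$ and radius $a$. Let $6a\eps\le1$ and $m=\lceil\eps/h\rceil$. Given $\mathsf p$, $k$ and $\kappa>0$, there are $A>0$ and a continuous seminorm $\mathsf p'$ on $W$ such that
\[
|(1-E_N)T^{m'}\omega|_{\mathsf p,k}\le\kappa^m\Bigl(\int_{D_{R_0+1}}\mathsf p'(\omega)^2\Bigr)^{1/2}
\]
for all small $h$, all $N\ge A/h$, $m'\in\{m,2m\}$ and $\omega\in A^p(W)$. If $W=Y^\infty$, then one may take $\mathsf p'=\|\cdot\|$, and moreover $|T^m\omega|_{\mathsf p,k}\le h^{-C}\|\omega\|_{0,R_0+1}$.
\end{lemd}

\begin{proof}
For a unit vector $X\in\g$, the operator $\Pi(X)T$ has mass at most $C/h$. Let $X_1,\dots,X_i$ be unit vectors, with $i\le m$. In $\Pi(X_1\cdots X_i)T^{m'}$, let the derivatives fall on distinct factors $T$. Moving a derivative past a factor costs $1+O(h)$, and $(1+O(h))^m$ is bounded. So this operator is given by a measure on $G$ of total variation at most $(C/h)^i$. Its support lies in a fixed compact set, and changes $\varphi$ by at most $2mah\le1/2$.

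By equivariance, $\Delta_L^j$ acts on forms through right derivatives of order at most $2j$. Over a compact set, these are combinations of left derivatives whose coefficients have total size at most $C^j$. The Sobolev inequality now gives
\begin{equation}\label{deriv}
|\Delta_L^jT^{m'}\omega|_{\mathsf p,k}\le(C/h)^{2j+k_0}\Bigl(\int_{D_{R_0+1}}\mathsf p'(\omega)^2\Bigr)^{1/2}\qquad(2j+k_0\le m).
\end{equation}
Here $C$ and $k_0$ are independent of $j$, and $\mathsf p'$ dominates the translates of $\mathsf p$ by a fixed compact subset of $L$. If $W=Y^\infty$, then $\mathsf p$ is dominated by some $\|\Delta_L^{j_0}\cdot\|$. So we may take $\mathsf p'=\|\cdot\|$ after increasing $k_0$. The case $j=0$ then gives the last assertion.

There is $k_1$ such that $\mathsf p((1-E_N)w)\le CN^{k_1-2j}\mathsf p(\Delta_L^jw)$ for $2j\ge k_1$. Take $j$ maximal in \eqref{deriv}. The resulting constant is at most $(C/A)^{2j}$ times a fixed power of $A/h$. This is less than $\kappa^m$ when $A$ is large and $h$ is small.
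\end{proof}

\subsection{Exponential decay}
Put $M:=\CR^s(Y)$. By Corollary \ref{cor:Kfin}, $V:=H^s(W)/\overline{\{0\}}$ is a globalization of $M$.

\begin{prpd}\label{prop:decay}
Suppose that all the sets $\Sigma_c$ are bounded and that $W\subset Y^\infty$. Given $R_0$, $\mathsf p$ and $k$, there are $C,\eps>0$ such that every $v\in M_\mu$ has a representative $\omega^\sharp\in A^s(W)$ with
\[
|\omega^\sharp|_{\mathsf p,k}\le Ce^{-\eps|\mu|}\|v\| .
\]
\end{prpd}

\begin{proof}
We may assume that $h:=1/|\mu|$ is small. Let $f$ be a smooth $\Ad(K)$-invariant probability density on $\g_0$. Then $T:=\Op_h(f)$ commutes with $K$. By the analogue of \eqref{model} for $M$, we may choose the support of $f$ so small that $\|T-1\|\le1/2$ on $M_\mu$, for every $\mu$.

Put $\lambda:=e^{2R_0+2}$ and $\kappa:=(100e^3\lambda)^{-1}$. Choose $R_1\ge R_0$ and $\eps$ as in case (B) of Proposition \ref{prop:step}, and put $m:=\lceil\eps/h\rceil$. Choose $N=A/h$ so that Lemma \ref{lem:tail} applies to $(W,\mathsf p,k)$ and to $(Y^\infty,\|\Delta_L^{1/2}\cdot\|,k+1)$. Let $\mathsf q$ be a continuous seminorm on $A^s(W)$ that dominates $\|\cdot\|_{0,R_1+2}$ and the integral seminorm that the lemma provides for $W$.

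The vector $T^{-2m}v\in M_\mu$ has norm at most $4^m\|v\|$. By (G2) for $V$, it has a representative $\omega\in A^s(W)$ of type $\mu$ with
\begin{equation}\label{start}
\mathsf q(\omega)\le C(4e)^m\|v\| .
\end{equation}
Starting from $\omega_0:=\omega$, apply Proposition \ref{prop:step} along \eqref{iter} to define $\omega_{j+1}:=T(\omega_j-\db\beta_j)$. Then
\[
\omega_m=T^m\omega-\db\beta,\qquad\text{where }\beta:=\sum_{j<m}T^{m-j}\beta_j .
\]
The proposition and \eqref{crude} give
\[
\|\omega_m\|_{2m,R_1+1}\le\kappa^m\mathsf q(\omega),\qquad\|\beta\|_{2m,R_1+1}\le4\cdot2^m\mathsf q(\omega).
\]
Removing the weights, we get
\begin{equation}\label{unweighted}
\|\omega_m\|_{0,R_0+1}\le(\kappa\lambda)^m\mathsf q(\omega),\qquad\|\beta\|_{0,R_0+1}\le4(2\lambda)^m\mathsf q(\omega).
\end{equation}

The form $E_NT^m\beta$ has values in $W$. So
\[
\omega^\sharp:=T^{2m}\omega-\db E_NT^m\beta
\]
represents $v$. It can be rewritten as
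\[
\omega^\sharp=(1-E_{2N})T^{2m}\omega+E_{2N}\bigl(T^m\omega_m+\db(1-E_N)T^m\beta\bigr).
\]
By (G2), $\mathsf p(E_{2N}w)\le Ce^m\|w\|$ for all $w\in\CH$. Lemma \ref{lem:tail} and \eqref{unweighted} therefore give
\[
|\omega^\sharp|_{\mathsf p,k}\le\bigl(\kappa^m+Ce^mh^{-C}(\kappa\lambda)^m+Ce^m(2\kappa\lambda)^m\bigr)\mathsf q(\omega).
\]
By \eqref{start} and the choice of $\kappa$, this is at most $Ce^{-m}\|v\|$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:rigid}:}
For (a), Corollary \ref{cor:Kfin} and the open mapping theorem reduce us to proving that $H^s(W)\to M^{\max}$ is surjective. We may replace $W$ by the globalization $W\cap Y^\infty$, the intersection being taken in $Y^{\max}$. By Proposition \ref{prop:decay} and (G2), every series $\sum v_\mu\in M^{\max}$ then converges absolutely in the Fr\'echet space $V$. This proves (a).

One direction of (b) is Wong's theorem. For the other, suppose that all $H^p(W)$ are Hausdorff. By (a), $H^s(W)=M^{\max}$. By (G3) and Poincar\'e duality for $\uf$, we have $H_s(\uf,M^{\max})=H_s(\uf,M)^{\max}$. So Proposition \ref{prop:ev} gives continuous $L$-maps
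\[
H_s(\uf,M)^{\max}\xrightarrow{\ \ev\ }W\hookrightarrow Y^{\max}.
\]
Their composition is surjective on $K_L$-finite vectors. By the exactness in (G1), it is surjective. Hence $W=Y^{\max}$, and the topologies agree by the open mapping theorem.\qed

\section{Simple groups}\label{sec:simple}

We end with the proof of Theorem \ref{thm3} and a description of the smallest example.

\subsection{The classification}
Let $\tf_0$ be a Cartan subalgebra of $\kk_0$, and fix positive roots of $\kk$.

\begin{lemd}\label{lem:roots}
Suppose that $\g_0$ is simple and noncompact, and that $\dim\tf\ge2$. Let $\beta$ be a highest weight of $\p$. Then $\kk$ has a positive root $\alpha\notin\R\beta$ with $\la\alpha,\beta\ra>0$.
\end{lemd}

\begin{proof}
Otherwise every root of $\kk$ is proportional or orthogonal to $\beta$. Then the Weyl group preserves $\R\beta$, and this line contains all weights of the irreducible summand of $\p$ with highest weight $\beta$. But $\kk$ acts faithfully on this summand, since $\p$ is either irreducible or the sum of two dual irreducible modules. So $\dim\tf=1$.
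\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}:}
The noncompact simple Lie algebras with $\dim\tf=1$ are $\mathfrak{sl}_2(\R)$, $\mathfrak{sl}_2(\C)$ and $\mathfrak{sl}_3(\R)$. For these, $L$ is abelian. For compact $G$, it is compact. In both cases $Y$ is finite-dimensional, and Wong's theorem applies.

In all other cases, take $\alpha$ and $\beta$ as in Lemma \ref{lem:roots}. Choose $x\in i\tf_0$ generic subject to $\beta(x)=0$ and $\alpha(x)>0$. A highest weight vector $e\in\p_\beta$ and its conjugate generate a $\theta$-stable subalgebra $\mathfrak s\subset\lf$ with real form $\mathfrak{sl}_2(\R)$. In particular, $L$ has infinite-dimensional irreducible modules in the good range. If $\g_0=\mathfrak{sl}_{2r+1}(\R)$, we conclude by Theorem \ref{thm2}.

For any other $\g_0$, the nonzero weights of $\tf$ on $\g$ form a reduced root system. Hence $[\lf_0,\lf_0]$ is $\mathfrak{sl}_2(\R)$ or $\mathfrak{sl}_2(\C)$. Let $\xi\ne0$ be nilpotent, with $\xi^\sharp\in i\mathfrak s_0$. The root space $\kk_\alpha\subset\uf$ is killed by $e$, because $\beta$ is a highest weight. It generates an irreducible $\mathfrak s$-module of dimension $d\ge2$, whose weight spaces lie alternately in $\kk$ and $\p$, starting with $\kk$. By \eqref{Bgamma}, this module is a block for $N_\xi$ on which $\ind B_\gamma=\lceil d/2\rceil$. If $d$ is odd, its sign is $-1$. If $d$ is even, its signs for $\xi$ and $-\xi$ are opposite. By Lemma \ref{lem:blocks}, we may assume that $\delta(\xi)>0$.

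It remains to find $Y$ in the good range with $\WF(Y)=L\xi\cup\{0\}$; Theorem \ref{thm1} then applies. For $\mathfrak{sl}_2(\C)$ there is only one nonzero nilpotent orbit, and any infinite-dimensional $Y$ in the good range will do, by Lemma \ref{lem:wf}. For $\mathfrak{sl}_2(\R)$, take holomorphic and antiholomorphic relative discrete series in the good range. Their $\tf$-weights lie on half-lines with opposite directions. So their wave front sets lie in opposite half-spaces, and by Lemma \ref{lem:wf} they are the two halves of the nilpotent cone. One of them contains $\xi$.\qed

\subsection{A case of closed range}
The next result uses Schmid's reduction to the compact submanifold $K/K_L$; compare also \cite{JSY}. Take $x\in i\tf_0$ dominant, and let $2\rho(\uf\cap\kk)$ be the sum of the roots in $\uf\cap\kk$.

\begin{prpd}\label{prop:positive}
Suppose that $\tau-2\rho(\uf\cap\kk)$ is dominant for $\kk$ whenever $\tau$ is the highest weight of a $K_L$-type of $Y\otimes\wedge^\bullet(\q\cap\p)^*$. Then, for every globalization $W$, the space $H^s(W)$ is Hausdorff and $H^p(W)=0$ for $p<s$.
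\end{prpd}

\begin{proof}
As in Proposition \ref{prop:res}, $H^p(W)$ maps continuously and bijectively to $H^p(\q,K_L;\RC^\infty(G;W))$. The Hochschild--Serre spectral sequence of $\q\cap\kk\subset\q$ has
\[
E_1^{i,j}=H^j\bigl(\q\cap\kk,K_L;\RC^\infty(G;W)\otimes\wedge^i(\q\cap\p)^*\bigr).
\]
Filter $\wedge^i(\q\cap\p)^*$ so that $\uf\cap\kk$ acts trivially on the graded pieces $E$. Since $G=\exp(\p_0)K$, each piece gives the Dolbeault complex of $K/K_L$ with coefficients in $W\otimes E$ and a parameter in $\p_0$.

Kostant's Laplacian on this complex is continuously null-homotopic. For each $K$-type of $\RC^\infty(K)$ and each $K_L$-type of $W\otimes E$, it acts by a scalar, and these scalars lie in a discrete set. Bounded multipliers on isotypic components are continuous on smooth Fr\'echet representations of compact groups. So the complex is the topological direct sum of an acyclic complex and the kernel of the Laplacian. By the Borel--Weil--Bott theorem and the hypothesis, this kernel lies in degree $s$.

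Hence $E_1^{i,j}=0$ for $j\ne s$, and $E_1^{0,s}$ is Hausdorff. So the cohomology vanishes below degree $s$, and $H^s(W)$ injects continuously into $E_1^{0,s}$.
\end{proof}

\begin{exampled}
Let $G=\mathrm{SU}(2,1)$ and $L=\mathrm S(\mathrm U(1)\times\mathrm U(1,1))$. Then $G/L$ is the complement of a closed ball in $\mathbb P^2(\C)$, and $s=1$. The roots of $\lf$ are $\pm\beta$. Those of $\uf$ are $\alpha$ and $\alpha-\beta$, where $\alpha$ is compact. Let $Y_\pm$ be relative discrete series of $L$ with weights $\lambda_\pm\pm j\beta$, $j\ge0$, twisted by a large power of $\wedge^2\uf$.

Proposition \ref{prop:positive} applies to $Y_+$, so $H^1(Y_+^\infty)$ is Hausdorff. For $0\ne\xi\in\WF(Y_-)$, the space $\uf$ is a single block of size two. The form $B_\xi$ has rank one and is positive on $\kk_\alpha$, so $\delta(\xi)=1$. By Theorem \ref{thm1}, $H^1(Y_-^\infty)$ is not Hausdorff.
\end{exampled}

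\end{document}
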